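# Macdonald and Jack superpolynomials for every $\mathcal N$: norms, evaluations and integrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Macdonald superpolynomials with any number $\mathcal N$ of families of anticommuting variables. We prove triangularity, orthogonality, hook formulas for the norm and the evaluation, and an evaluation symmetry, and we determine their exact denominators. The Jack limit at $\mathcal N=2$ settles the orthogonality claim and the norm and evaluation conjectures of Alarie-Vézina, Lapointe and Mathieu. At $\mathcal N=1$ we obtain the integrality conjectures for Jack and Macdonald superpolynomials.

## 1. Introduction

Alarie-Vézina, Lapointe and Mathieu [ALM] constructed Jack superpolynomials for $\mathcal N=2$. They characterized them as the triangular eigenfunctions of four commuting operators, one being the supersymmetric Calogero–Sutherland Hamiltonian. They stated combinatorial orthogonality as a claim without complete proof, and they conjectured norm and evaluation formulas.

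The best related results known to us are the following.

* For $\mathcal N=1$, Macdonald superpolynomials were constructed in [B2]. González and Lapointe [GL] proved their norm and evaluation formulas, extending [DLM2]. Concha and Lapointe [CL2] proved their evaluation symmetry.
* For $m$-symmetric Macdonald polynomials, which have no prescribed symmetry in the first $m$ variables, triangularity and integral forms appear in [La, Go]. Orthogonality, norms and evaluations are in [CL].
* For polynomials with prescribed symmetry in finitely many variables, expansions and constant-term norms are studied in [BDF, Ba]. In the Jack case an evaluation formula, in a different form from ours, is due to Dunkl [Du]; see also [FMN]. Baratta [Ba] observed that the Jack method does not appear to extend to Macdonald polynomials.
* Integrality for $\mathcal N=1$ was conjectured in [DLM1, Conjecture 33] for Jack superpolynomials and in [B1, §4.3] for Macdonald superpolynomials. The latter is still quoted as a conjecture in [KOS], and we know of no proof of either.

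**What is new.** Theorems A and B give the two-parameter theory for every $\mathcal N$ and every ordering of the fermionic monomials. They are derived from [CL] and Cherednik's symmetry. Theorem C is a sharp integrality theorem, new already for $\mathcal N=1$. Theorem D treats the Jack limit. It replaces the four operators of [ALM] by one, for every $\mathcal N$, and proves their claim and conjectures. Their norm conjecture needs a correction by a power of $\alpha$, explained in §7.

Here $\mathcal N$ counts families of anticommuting variables. We make no assertion about supercharge algebras or about Macdonald positivity in superspace.

## 2. Definitions and main results

Let $\mathbb F=\mathbb Q(q,t)$ and $[n]!=\prod_{i=1}^n(1-t^i)/(1-t)$. For a composition $\eta$, let $\eta^+$ be its decreasing rearrangement and put $\operatorname{inv}\eta=\#\{i<j:\eta_i<\eta_j\}$. For a partition $\mu$, let $n_j(\mu)$ be the multiplicity of $j$, and put
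$$n(\mu)=\sum_i(i-1)\mu_i,\qquad z_\mu=\prod_{j\ge1}j^{n_j(\mu)}n_j(\mu)!,\qquad z_\mu(q,t)=z_\mu\prod_{i\le\ell(\mu)}\frac{1-q^{\mu_i}}{1-t^{\mu_i}}.$$
For a set $D$ of cells, put
$$\Pi_N(D)=\prod_{(i,j)\in D}(1-q^{j-1}t^{N+1-i}).$$

### Sectors

Fix *colours* $1,\dots,r$, each declared even or odd. For $\mathcal N$ families of anticommuting variables, take $r=2^{\mathcal N}-1$. The colours are then the nonconstant monomials $\chi^1,\dots,\chi^r$ in $\theta^1,\dots,\theta^{\mathcal N}$, in any order, with their parities. The choice in [ALM] is $(\phi\theta,\phi,\theta)$.

A *sector* is a vector $M=(m_1,\dots,m_r)$ of nonnegative integers. Put $M_k=m_1+\dots+m_k$ and $m=M_r$. The $k$th *block* is $I_k=\{M_{k-1}+1,\dots,M_k\}$. Let $W=W^+\times W^-$ be the group of permutations preserving each block, where $W^+$ acts on the even blocks and $W^-$ on the odd ones. Let $\operatorname{sg}$ be the character that is trivial on $W^+$ and is the sign on $W^-$.

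Let $R_m$ be the ring of functions that are polynomial in $x_1,\dots,x_m$ and symmetric in $x_{m+1},x_{m+2},\dots$. Thus $R_m=\mathbb F[x_1,\dots,x_m][p_1,p_2,\dots]$, where $p_n=\sum_{i\ge1}x_i^n$. Put
$$\mathcal A_M=\{f\in R_m: wf=\operatorname{sg}(w)f\text{ for all }w\in W\}.$$

A symmetric superpolynomial lies in sector $M$ if each of its terms has exactly $m_k$ sites carrying $\chi^k$, for every $k$. It is determined by its coefficient of $\prod_k\prod_{i\in I_k}\chi_i^k$, which can be any element of $\mathcal A_M$. We identify the sector with $\mathcal A_M$ in this way. Distinct sectors are declared orthogonal.

### Superpartitions and hooks

A *superpartition* $\Lambda=(a;\lambda)$ consists of a partition $\lambda$ and a vector $a\in\mathbb Z_{\ge0}^m$ that is weakly decreasing on even blocks and strictly decreasing on odd blocks. In $N$ variables we assume $N\ge m+\ell(\lambda)$, and we regard $\Lambda$ as the composition $(a,\lambda,0,\dots,0)$.

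The monomial $\mathsf m_\Lambda\in\mathcal A_M$ is the signed sum of the distinct $W$-images of $x^a\,\mathsf m_\lambda(x_{m+1},\dots)$. Put
$$\Lambda^{[k]}=(\Lambda+1^{M_k})^+\qquad(0\le k\le r).$$
These partitions determine $\Lambda$. Write $\Omega\le\Lambda$ if $\Omega^{[k]}\le\Lambda^{[k]}$ in dominance order for every $k$.

The *diagram* of $\Lambda$ consists of the boxes of $\Lambda^{[0]}$, together with a circle of colour $k$ in each cell of $\Lambda^{[k]}/\Lambda^{[k-1]}$. A row has the colour of its circle, or colour $0$ if it has none. For a box $s=(i,j)$ put
$$A_k(s)=\Lambda^{[k]}_i-j,\qquad L_k(s)=(\Lambda^{[k]})'_j-i,\qquad L_{-1}=L_r.$$
If the row of $s$ has colour $k$, define
$$h(s)=1-q^{A_r(s)}t^{L_k(s)+1},\qquad h'(s)=1-q^{A_0(s)+1}t^{L_{k-1}(s)}.$$

A box is *fermionic* if its row and its column contain circles of the same odd colour, and *bosonic* otherwise. Denote these sets by $F\Lambda$ and $B\Lambda$. Fermionic boxes correspond to pairs of indices in the same odd block, so
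$$|F\Lambda|=d:=\sum_{k\text{ an odd colour}}\binom{m_k}{2}.$$
Put
$$c_\Lambda=\prod_{s\in B\Lambda}h(s),\qquad \xi_\Lambda=\prod_{k=1}^r\prod_{j\ge0}\big[\#\{i\in I_k:a_i=j\}\big]!\,.$$

### The scalar product

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let
$$T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1)$$
be the Hecke operators. Define
$$U^+=\sum_{w\in W^+}T_w,\quad U^-=\sum_{w\in W^-}(-t)^{-\ell(w)}T_w,\quad U=U^-U^+,\quad \operatorname{Alt}=\sum_{w\in W^-}\operatorname{sg}(w)w.$$
Taking products over pairs $i<j$ in the same odd block, put
$$V=\prod(x_i-x_j),\qquad V_t=\prod(x_i-t^{-1}x_j).$$

The nonsymmetric Hall–Littlewood polynomials $H_b(x_1,\dots,x_m)$ are given by $H_b=x^b$ for decreasing $b$, and $H_{s_ib}=T_iH_b$ for $b_i>b_{i+1}$. Define
$$\mathsf p_\Lambda=(\operatorname{Alt}U^+H_a)\,p_\lambda.$$
At $t=1$ this becomes $\mathsf q_\Lambda=p_\lambda\sum_{w\in W}\operatorname{sg}(w)\,w x^a$, the quasi-power sum of [ALM]. The $\mathsf q_\Lambda$ form a basis of $\mathcal A_M$, so the $\mathsf p_\Lambda$ do too. Set
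$$\langle\!\langle\mathsf p_\Lambda,\mathsf p_\Omega\rangle\!\rangle=\delta_{\Lambda\Omega}\,q^{|a|}t^{\operatorname{inv}a}\,\xi_\Lambda\,z_\lambda(q,t).$$
For $\mathcal N=1$ this is the scalar product of [B1, B2], up to a sign depending on the sector.

### The theorems

**Theorem A.** There is a unique orthogonal basis $(P_\Lambda)$ of $\mathcal A_M$ with $P_\Lambda\in\mathsf m_\Lambda+\sum_{\Omega<\Lambda}\mathbb F\,\mathsf m_\Omega$. Its norms are
$$\langle\!\langle P_\Lambda,P_\Lambda\rangle\!\rangle=\frac{q^{|a|}t^{\operatorname{inv}a}}{\xi_\Lambda}\prod_{s\in B\Lambda}\frac{h'(s)}{h(s)}.$$
In $N$ variables, with $Y_i$ the Cherednik operators, the operators
$$\frac V{V_t}\prod_{i\le M_k}(1+vqY_i)\prod_{i>M_k}(1+vY_i)\,\frac{V_t}V\qquad(0\le k\le r)$$
commute on $\mathcal A_M$ and have simple joint spectrum. Their eigenvalues on $P_\Lambda$ are $\prod_{i=1}^N(1+vq^{\Lambda_i^{[k]}}t^{1-i})$.

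For $\eta\in\mathbb Z_{\ge0}^N$ define the point $\zeta(\eta)$ by
$$\zeta_i(\eta)=q^{-\eta_i}t^{\operatorname{row}_\eta(i)-1},\qquad \operatorname{row}_\eta(i)=\#\{j:\eta_j>\eta_i\}+\#\{j\le i:\eta_j=\eta_i\}.$$
Let $\Delta$ be the superpartition equal to $(m_k-1,\dots,1,0)$ on each odd block and to zero elsewhere. Put
$$\bar P_\Lambda=P_\Lambda/V,\qquad \kappa_\Lambda=t^{n(\Lambda^{[0]})+\operatorname{inv}\Lambda}\prod_{(i,j)\in F\Lambda}q^{-\Lambda_i^{[0]}}t^{i-1}.$$

**Theorem B.** In $N$ variables,
$$\bar P_\Lambda(\zeta(\Delta))=\frac{\kappa_\Lambda\,\xi_\Delta}{\kappa_\Delta\,\xi_\Lambda}\cdot\frac{\Pi_N(\Lambda^{[r]}/\Delta^{[r]})}{c_\Lambda},
\qquad
\frac{\bar P_\Lambda(\zeta(\Omega))}{\bar P_\Lambda(\zeta(\Delta))}=\frac{\bar P_\Omega(\zeta(\Lambda))}{\bar P_\Omega(\zeta(\Delta))}.$$

Define $g_n$ by $\sum_n g_ny^n=\prod_{i\ge1}(1-tx_iy)/(1-x_iy)$, and put $g_\mu=\prod_i g_{\mu_i}$.

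**Theorem C.** The coefficients of $J_\Lambda=c_\Lambda P_\Lambda$ in the basis $x^bg_\mu$ of $R_m$ lie in $\mathbb Z[q,t]$ and have greatest common divisor $1$. In particular, all monomial coefficients of $J_\Lambda$ lie in $\mathbb Z[q,t]$.

The known $m$-symmetric integral form involves the product of $h(s)$ over *all* boxes. Theorem C says that every fermionic factor can be removed, and that in this basis nothing more can. The Jack limit, Theorem D, is stated in §7.

## 3. Results used

We follow the conventions of [CL]. For $s_i\in W$ we have $T_iU=UT_i=tU$ in an even block, and $T_iU=UT_i=-U$ in an odd block. Hence $U^2=uU$, where $u=u^+u^-$ and $u^\pm=\sum_{w\in W^\pm}t^{\pm\ell(w)}$. Also, by [Ma, (2.26)],
$$U^-=\frac{V_t}{V}\operatorname{Alt}.\tag{1}$$

**(K1) Nonsymmetric polynomials** [CL, §§2–3]. The nonsymmetric Macdonald polynomials $E_\eta$ are unitriangular in the monomials and satisfy $Y_iE_\eta=\zeta_i(\eta)^{-1}E_\eta$. If $\eta_i=\eta_{i+1}$, then $T_iE_\eta=tE_\eta$. Otherwise
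$$T_iE_\eta=\frac{t-1}{1-\zeta_i(\eta)/\zeta_{i+1}(\eta)}E_\eta+C\,E_{s_i\eta},$$
where $C\in\mathbb F$, and $C=t$ if $\eta_i<\eta_{i+1}$. Moreover $H_b=E_b|_{q=0}$.

**(K2) The $m$-symmetric polynomials** [La; CL, §4]. Let $U_\infty=\sum T_w$, summed over the permutations of $\{m+1,\dots,N\}$. There is a basis $G_{b;\lambda}$ of $R_m$, with $b\in\mathbb Z_{\ge0}^m$, whose restriction to $N$ variables is
$$G_{b;\lambda}=\frac{U_\infty E_{(b,\lambda_{N-m},\dots,\lambda_1)}}{t^{e_\infty}\prod_{j\ge0}[n_j(\lambda)]!}.$$
Here $\lambda$ is padded to $N-m$ entries, and $e_\infty$ counts its pairs of unequal entries. The coefficient of $x^b\mathsf m_\lambda(x_{m+1},\dots)$ in $G_{b;\lambda}$ is $1$. The term $x^{b'}\mathsf m_\mu(x_{m+1},\dots)$ occurs only if
$$((b',\mu)+1^i)^+\le((b,\lambda)+1^i)^+\qquad(0\le i\le m).\tag{2}$$

**(K3) Their norms** [CL, §6]. The $G_{b;\lambda}$ are orthogonal for
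$$\langle H_bp_\lambda,H_{b'}p_\mu\rangle=\delta_{bb'}\delta_{\lambda\mu}\,q^{|b|}t^{\operatorname{inv}b}z_\lambda(q,t),$$
and $\langle G_{b;\lambda},G_{b;\lambda}\rangle=q^{|b|}t^{\operatorname{inv}b}\,c'_{b;\lambda}/c_{b;\lambda}$, with $c'$ and $c$ defined as follows.

Put $\eta=(b,\lambda)$. For $i\le m$, add a circle labelled $i$ at the end of row $\operatorname{row}_\eta(i)$ of $\eta^+$. A box with arm $A$ and leg $L$ in $\eta^+$ contributes these factors:

| Row of the box | Meaning of $o$ | Factor of $c'_{b;\lambda}$ | Factor of $c_{b;\lambda}$ |
|---|---|---|---|
| has circle $i$ | number of circles with label $<i$ in its column | $1-q^{A+1}t^{L+o}$ | $1-q^{A+1}t^{L+o+1}$ |
| has no circle | number of circles in its column | $1-q^{A+1}t^{L+o}$ | $1-q^At^{L+1}$ |

**(K4) Their evaluation** [CL, Proposition 7]. In our notation, with $\eta=(b,\lambda)$ and $\zeta(0)=(1,t,\dots,t^{N-1})$,
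$$G_{b;\lambda}(\zeta(0))=t^{n(\eta^+)+\operatorname{inv}\eta}\,\frac{\Pi_N((\eta+1^m)^+)}{\Pi_N(1^m)\,c_{b;\lambda}}.$$
The constant $\Pi_N(1^m)$ is fixed by $G_{0;\emptyset}=1$. The case $m=N$ is Cherednik's evaluation of $E_\eta$.

**(K5) Symmetry** [Ch]. The polynomials $\mathcal E_\eta=E_\eta/E_\eta(\zeta(0))$ satisfy $\mathcal E_\eta(\zeta(\nu))=\mathcal E_\nu(\zeta(\eta))$.

**(K6) Nonsymmetric integrality** [Kn; see also Sa]. We have $c_{\eta;\emptyset}E_\eta\in\mathbb Z[q,t][x_1,\dots,x_N]$.

## 4. Proof of Theorem A

Fix $\Lambda=(a;\lambda)$ and abbreviate $G_b=G_{b;\lambda}$. Let $a^R$ be $a$ with every block reversed. Let $e$ count the pairs of unequal entries of $a$ lying in the same even block. Define
$$P_\Lambda=\frac{(-1)^d}{t^e\xi_\Lambda}\operatorname{Alt}U^+G_{a^R}\in\mathcal A_M,
\qquad
S_\Lambda=\frac{V_t}VP_\Lambda=\frac{(-1)^d}{t^e\xi_\Lambda}UG_{a^R}.\tag{3}$$

The following expansion is of a standard kind; compare [BDF, Ma, Ba].

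**Lemma 1.** We have $S_\Lambda=\sum_{b\in Wa}\gamma_bG_b$. Here $\gamma_b$ is a product over the pairs $i<j$ in the same block with $b_i<b_j$. Writing $\rho=\zeta_i(b,\lambda)/\zeta_j(b,\lambda)$, such a pair contributes
$$\frac{1-\rho/t}{1-\rho}\ \text{ in an even block},\qquad -\frac1t\cdot\frac{1-t\rho}{1-\rho}\ \text{ in an odd block}.$$

*Proof.* For $i<m$, the operator $T_i$ commutes with $U_\infty$. So the $G_b$ obey the Hecke rules in (K1), and $S_\Lambda$ lies in the stated span.

Factor $U$ as a sum over minimal coset representatives $w$, times the sum over the stabilizer of $a^R$. The latter sum acts on $G_{a^R}$ by $\xi_\Lambda$. Each $T_i$ changes $\operatorname{inv}b$ by at most one. Thus $G_a$ occurs in $T_wG_{a^R}$ only for the longest representative, which has length $d+e$, and then it has coefficient $t^{d+e}$. This representative has weight $(-t)^{-d}$ in $U$. Hence $\gamma_a=1$.

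Now let $b_i<b_{i+1}$ within a block, and let $\omega\in\{t,-1\}$ be the eigenvalue of $T_i$ on $S_\Lambda$. Comparing coefficients of $G_{s_ib}$ gives
$$t\gamma_b+\frac{t-1}{1-\rho^{-1}}\gamma_{s_ib}=\omega\gamma_{s_ib}.$$
So $\gamma_b$ is $\gamma_{s_ib}$ times the stated factor. Exchanging unequal adjacent entries exchanges the corresponding coordinates of $\zeta$. Induction on $\operatorname{inv}b$ finishes the proof. ∎

Let $\hat a$ be $a$ with only its odd blocks reversed. Applying Lemma 1 with the odd blocks split into singletons gives
$$P_\Lambda=(-1)^d\operatorname{Alt}\sum_{b\in W^+\hat a}\gamma_b^+G_b,\qquad\gamma^+_{\hat a}=1,\tag{4}$$
where $\gamma_b^+$ contains only the even-block factors. Similarly, Lemma 1 with blocks $\{1\},\dots,\{m\}$ and the even block $\{m+1,\dots,N\}$ expands $G_b$ in the $E_\eta$, with only even-block factors.

Every $\rho$ has the form $q^it^j$ with $i,j\ge1$. By (K6), the monomial coefficients of all $G_{b;\lambda}$ and $P_\Lambda$ therefore lie in
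$$\mathbb A=\mathbb Z[q,t]\big[(1-q^it^j)^{-1}:i,j\ge1\big].\tag{5}$$

**Triangularity.** Use (2) with $i=M_0,\dots,M_r$ in (4). This shows that only $\mathsf m_\Omega$ with $\Omega\le\Lambda$ occur in $P_\Lambda$.

A contribution to the coefficient of $\mathsf m_\Lambda$ comes from a term $x^{b'}\mathsf m_\lambda$ of $G_b$, with $b\in W^+\hat a$ and $b'\in W^-a$. The sum of the squares of the parts is monotone in dominance order, so (2) implies
$$b'_1+\dots+b'_i\le b_1+\dots+b_i\qquad(i\le m).$$
Equality holds at the ends of blocks, so these inequalities hold within each block. On an odd block $b$ is increasing and has the smallest possible partial sums. On an even block $b'$ is decreasing and has the largest possible partial sums. Hence $b=b'=\hat a$, and the coefficient is $(-1)^d(-1)^d=1$.

**Orthogonality.** If $b_i>b_{i+1}$, then $T_iH_b=H_{s_ib}$ and $T_iH_{s_ib}=tH_b+(t-1)H_{s_ib}$. If $b_i=b_{i+1}$, then $T_iH_b=tH_b$. So each $T_i$ with $i<m$ is self-adjoint for $\langle\,,\rangle$, and so is $U$.

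The polynomial $UH_a$ is a combination of the $H_b$ with $b\in Wa$, and $H_a$ has coefficient $\xi_\Lambda$. For $\Omega=(a';\mu)$ this gives
$$\langle UH_ap_\lambda,UH_{a'}p_\mu\rangle=u\langle UH_ap_\lambda,H_{a'}p_\mu\rangle=u\langle\!\langle\mathsf p_\Lambda,\mathsf p_\Omega\rangle\!\rangle.$$
By (1) and bilinearity,
$$\langle\!\langle P_\Lambda,P_\Omega\rangle\!\rangle=u^{-1}\langle S_\Lambda,S_\Omega\rangle.\tag{6}$$
For $\Lambda\ne\Omega$ the expansions in Lemma 1 have disjoint supports, so this vanishes.

**Norm.** We have $\operatorname{inv}a^R=\operatorname{inv}a+d+e$. By (3), (6) and (K3),
$$\langle\!\langle P_\Lambda,P_\Lambda\rangle\!\rangle=\frac{(-1)^d}{t^e\xi_\Lambda}\langle G_{a^R},S_\Lambda\rangle
=\frac{q^{|a|}t^{\operatorname{inv}a}}{\xi_\Lambda}\,(-t)^d\gamma_{a^R}\,\frac{c'_{a^R;\lambda}}{c_{a^R;\lambda}}.\tag{7}$$

A box $s$ in a row of colour $0$ contributes $h'(s)$ to $c'_{a^R;\lambda}$ and $h(s)$ to $c_{a^R;\lambda}$.

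Now let $s$ lie in a row of colour $k\ge1$, and put $A=A_0(s)+1=A_r(s)$. Since $a^R$ increases on each block, the circles counted by $o$ in (K3) are exactly those of colour at most $k$. So $s$ contributes $1-q^At^{L_k(s)}$ to $c'_{a^R;\lambda}$ and $h(s)$ to $c_{a^R;\lambda}$. In particular,
$$c_{a^R;\lambda}=c_\Lambda\prod_{s\in F\Lambda}h(s).\tag{8}$$

Each factor of $\gamma_{a^R}$ belongs to two rows of the same colour and different lengths. Assign it to the box of the longer row that lies above the circle of the shorter row. The factors assigned to $s$ have
$$\rho=q^At^l,\qquad L_{k-1}(s)<l\le L_k(s).\tag{9}$$
There are three cases.

* The colour $k$ is even. The factors telescope to $(1-q^At^{L_{k-1}(s)})/(1-q^At^{L_k(s)})$. The total contribution of $s$ is $h'(s)/h(s)$.
* The colour $k$ is odd and $s$ is bosonic. Then $L_{k-1}(s)=L_k(s)$, and the contribution is again $h'(s)/h(s)$.
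* The box $s$ is fermionic. There is one factor, $-t^{-1}h(s)/(1-q^At^{L_k(s)})$. The total contribution is $-t^{-1}$.

The $d$ fermionic boxes cancel $(-t)^d$ in (7), which proves the norm formula.

**Uniqueness and operators.** The norms are nonzero, so uniqueness follows by induction along the order.

In $N$ variables, $S_\Lambda$ is a combination of those $E_\eta$ for which $\eta$ is obtained by rearranging $\Lambda$ within the blocks and within $\{m+1,\dots,N\}$. For each such $\eta$, the map $\operatorname{row}_\eta$ sends $I_k$ onto the rows of colour $k$. The stated eigenvalues now follow from (K1). They determine every $\Lambda^{[k]}$, hence $\Lambda$. The operators commute because they are diagonal in a common basis. ∎

## 5. Proof of Theorem B

Deducing evaluations from symmetry is a classical method. It was applied to bisymmetric polynomials in [CL2].

Define a bilinear form on $\mathbb F[x_1,\dots,x_N]$ by $\mathcal B(f,\mathcal E_\nu)=f(\zeta(\nu))$. By (K5) it is symmetric.

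For every $f$ we have $(T_if)(\zeta(0))=tf(\zeta(0))$. Combining this with (K1), and writing $\zeta=\zeta(\nu)$, gives
$$T_i\mathcal E_\nu=t\mathcal E_\nu+\frac{t\zeta_i-\zeta_{i+1}}{\zeta_i-\zeta_{i+1}}(\mathcal E_{s_i\nu}-\mathcal E_\nu).$$
If $\nu_i\ne\nu_{i+1}$, then $\zeta(s_i\nu)=s_i\zeta$. Otherwise $t\zeta_i=\zeta_{i+1}$. In both cases $\mathcal B(f,T_i\mathcal E_\nu)=(T_if)(\zeta)$. Thus each $T_i$ is self-adjoint for $\mathcal B$, and so is
$$\epsilon=\frac{UU_\infty}{u\,[N-m]!}.$$
By (1), $\epsilon f/V_t$ is a polynomial, symmetric in each block and in $x_{m+1},\dots,x_N$.

**Lemma 2.** For every $\nu\in\mathbb Z_{\ge0}^N$,
$$S_\Lambda(\zeta(\nu))=\tau_\Lambda\cdot\Big(\frac{\epsilon\mathcal E_\nu}{V_t}\Big)(\zeta(\Lambda)),
\qquad
\tau_\Lambda=\frac{u\,\kappa_\Lambda\,\Pi_N(\Lambda^{[r]})}{\Pi_N(1^m)\,\xi_\Lambda\,c_\Lambda}.$$

*Proof.* Put $\Lambda^R=(a^R,\lambda_{N-m},\dots,\lambda_1)$. The polynomial $U_\infty\mathcal E_{\Lambda^R}/[N-m]!$ is proportional to $G_{a^R}$ and equals $1$ at $\zeta(0)$. Hence
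$$S_\Lambda=\sigma_\Lambda\,\epsilon\mathcal E_{\Lambda^R},\qquad\sigma_\Lambda=\frac{(-1)^du}{t^e\xi_\Lambda}\,G_{a^R}(\zeta(0)).$$
By self-adjointness and symmetry,
$$S_\Lambda(\zeta(\nu))=\sigma_\Lambda\mathcal B(\epsilon\mathcal E_{\Lambda^R},\mathcal E_\nu)=\sigma_\Lambda\,(\epsilon\mathcal E_\nu)(\zeta(\Lambda^R)).$$

At $\zeta=\zeta(\Lambda^R)$, a factor of $V_t$ equals $-t^{-1}\zeta_j(1-t\zeta_i/\zeta_j)$, where $j$ indexes the longer row. By (9),
$$V_t(\zeta(\Lambda^R))=(-t)^{-d}\prod_{s=(i,j)\in F\Lambda}q^{-\Lambda_i^{[0]}}t^{i-1}h(s).$$
Together with (K4) and (8), this gives $\sigma_\Lambda V_t(\zeta(\Lambda^R))=\tau_\Lambda$: the fermionic hooks cancel. Finally, $\epsilon\mathcal E_\nu/V_t$ takes the same value at $\zeta(\Lambda^R)$ and $\zeta(\Lambda)$, by its block symmetry. ∎

Take $\nu=\Omega^R$. Then $\epsilon\mathcal E_\nu/V_t=\bar P_\Omega/\sigma_\Omega$, and $S_\Lambda=V_t\bar P_\Lambda$. So Lemma 2 gives
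$$\tau_\Omega\,\bar P_\Lambda(\zeta(\Omega))=\tau_\Lambda\,\bar P_\Omega(\zeta(\Lambda)).$$
The only superpartition of degree $d$ in the sector is $\Delta$. Hence $P_\Delta=\mathsf m_\Delta=V$. All $d$ boxes of $\Delta$ are fermionic, so $c_\Delta=1$. Taking $\Omega=\Delta$ gives $\bar P_\Lambda(\zeta(\Delta))=\tau_\Lambda/\tau_\Delta$, and both assertions follow. ∎

## 6. Proof of Theorem C

The fermionic hooks are absent from the denominator of $\tau_\Lambda$, so Lemma 2 controls *values* of $c_\Lambda S_\Lambda$. We pass from values to coefficients by interpolation, choosing the number of variables separately for each prime.

Let $\pi$ be an irreducible element of $\mathbb Z[q,t]$, and let $\mathcal O=\mathbb Z[q,t]_{(\pi)}$, a discrete valuation ring. Let $\mathcal L\subset R_m$ consist of the elements whose monomial coefficients lie in $\mathcal O$. Put
$$\mathcal L'=\mathcal O[x_1,\dots,x_m][g_1,g_2,\dots].$$
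Since $\mathbb Z[q,t]$ is factorial, it suffices to prove, for every $\pi$, that
$$J_\Lambda\in\mathcal L'\setminus\pi\mathcal L'.\tag{10}$$

We have $\mathcal L=\mathcal O[x_1,\dots,x_m][\mathsf h_1,\mathsf h_2,\dots]$, where $\mathsf h_n$ is the complete symmetric function in all the variables. Let $\varphi$ be the $\mathbb F[x_1,\dots,x_m]$-algebra map with $\varphi(p_n)=(1-t^n)p_n$. It sends $\mathsf h_n$ to $g_n$, so $\varphi(\mathcal L)=\mathcal L'\subseteq\mathcal L$. In each degree its determinant is a product of factors $1-t^n$. Therefore
$$\mathcal L'=\mathcal L\quad\text{unless $\pi$ divides some }1-t^n\ (n\ge1).\tag{11}$$

### Case 1: $\pi$ divides some $1-q^it^j$ with $i,j\ge1$

Then $\pi\notin\mathbb Z[t]$, since otherwise setting $q=0$ would give $\pi\mid1$. Likewise $\pi\notin\mathbb Z[q]$. So all nonzero elements of $\mathbb Q(t)$ and of $\mathbb Q(q)$ are units of $\mathcal O$, and (11) gives $\mathcal L'=\mathcal L$.

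For fixed $k\ge0$, the element $\pi$ divides $1-q^kt^l$ for at most one $l\ge1$, because the difference of two such elements is a unit. This has two consequences.

1. For a fixed finite set $D$ of cells, $\Pi_N(D)$ is a unit for all large $N$.
2. For a fixed partition $\nu$, padded with zeros, $\mathcal E_\nu\in\mathcal O[x_1,\dots,x_N]$ for all large $N$.

The second follows from (K6), since (K4) gives
$$\mathcal E_\nu=\frac{t^{-n(\nu)}\,c_{\nu;\emptyset}E_\nu}{\prod_{(i,j)\in\nu}(1-q^jt^{N+1-i})}.$$

Put $n=|\Lambda|$ and $K=m+n$. Consider the finitely many partitions $\nu=(\nu_1,\dots,\nu_K)$ with
$$\nu_i\in(K-i)(n+1)+\{0,1,\dots,n\}\qquad(1\le i\le K).$$
Choose $N\ge K$ so large that all these $\mathcal E_\nu$ have coefficients in $\mathcal O$, and that $\Pi_N(\Lambda^{[r]})$ is a unit. Then
$$\frac{\epsilon\mathcal E_\nu}{V_t}=\frac{\operatorname{Alt}(U^+U_\infty\mathcal E_\nu)}{u\,[N-m]!\;V}\in\mathcal O[x_1,\dots,x_N].$$
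Also $c_\Lambda\tau_\Lambda\in\mathcal O$, and the coordinates of $\zeta(\Lambda)$ are units. By Lemma 2, $c_\Lambda S_\Lambda$ takes values in $\mathcal O$ at all the points
$$\zeta(\nu)=(q^{-\nu_1},q^{-\nu_2}t,\dots,q^{-\nu_K}t^{K-1},t^K,\dots,t^{N-1}).$$

Consider the polynomial
$$f(x_1,\dots,x_K)=c_\Lambda S_\Lambda(x_1,\dots,x_K,t^K,\dots,t^{N-1}).$$
It has degree at most $n$, and it takes values in $\mathcal O$ on a product grid with $n+1$ nodes in each coordinate. Distinct nodes in one coordinate differ by a unit. Lagrange interpolation gives $f\in\mathcal O[x_1,\dots,x_K]$.

Since $S_\Lambda$ is homogeneous of degree $n$, the degree-$n$ part of $f$ is $c_\Lambda S_\Lambda(x_1,\dots,x_K,0,\dots,0)$. Every monomial coefficient of a degree-$n$ element of $R_m$ already appears in $m+n$ variables. Hence $c_\Lambda S_\Lambda\in\mathcal L$.

From $U^-S_\Lambda=u^-S_\Lambda$ and (1) we get $\operatorname{Alt}S_\Lambda=u^-P_\Lambda$. As $u^-$ is a unit, $J_\Lambda\in\mathcal L$.

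Finally, Theorem B shows that $(J_\Lambda/V)(\zeta(\Delta))$ is a unit for our choice of $N$. So $J_\Lambda\notin\pi\mathcal L$, and (10) holds.

### Case 2: $\pi$ divides some $1-t^n$

Now $\mathbb Q(q)\subset\mathcal O$. The elements $t$ and $1-q^it^j$, with $i\ge1$ and $j\ge0$, are units. In particular $\mathbb A\subset\mathcal O$.

The $H_b$ are unitriangular over $\mathbb Z[t]$. Hence the elements $H_bp_\mu$ form an $\mathcal O$-basis of $\mathcal L$, and the elements $H_bp_\mu\prod_i(1-t^{\mu_i})$ form an $\mathcal O$-basis of $\mathcal L'$. By the definition of $\langle\,,\rangle$ in (K3), these bases are dual up to units. So $\mathcal L'$ is the dual lattice of $\mathcal L$ in each degree.

By (K2) and (5), the $G_{b;\mu}$ also form an $\mathcal O$-basis of $\mathcal L$. Therefore the elements $G_{b;\mu}/\langle G_{b;\mu},G_{b;\mu}\rangle$ form an $\mathcal O$-basis of $\mathcal L'$.

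For $b\in Wa$, the element $\langle G_b,G_b\rangle^{-1}$ equals $c_\Lambda$ up to a unit. Indeed, only factors free of $q$ can be nonunits. They come from the last boxes of the rows without a circle, and they are the same in $c_{b;\lambda}$ and $c_\Lambda$.

The coefficients $\gamma_b$ of Lemma 1 are units. Thus
$$c_\Lambda S_\Lambda=\sum_{b\in Wa}\gamma_b\,c_\Lambda G_b\in\mathcal L'\setminus\pi\mathcal L'.$$
Now $\mathcal L'$ is a polynomial ring over $\mathcal O$, in which $V$ and $V_t$ are primitive. Gauss's lemma applied to $V_tJ_\Lambda=Vc_\Lambda S_\Lambda$ gives (10).

### Case 3: all other $\pi$

Here $\mathbb A\subset\mathcal O$ and $c_\Lambda$ is a unit. By (5), $P_\Lambda\in\mathcal L$, and its leading coefficient is $1$. With (11), this gives (10). ∎

**Corollary 3.** Let $\mathsf s_\Omega=P_\Omega|_{q=t=0}$, and write $J_\Lambda=\sum_\Omega K_{\Omega\Lambda}(q,t)\,\varphi(\mathsf s_\Omega)$. Then $K_{\Omega\Lambda}(q,t)\in\mathbb Z[q,t]$.

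*Proof.* By (5), the $\mathsf s_\Omega$ exist and are unitriangular over $\mathbb Z$ in the $\mathsf m_\Omega$. By Theorem C, $\varphi^{-1}J_\Lambda\in\mathcal A_M$ has monomial coefficients in $\mathbb Z[q,t]$. ∎

For $\mathcal N=1$, a bosonic box in a circled row has $L_1=L_0$. So $J_\Lambda$ is exactly the integral form of [B1], and Theorem C proves the integrality conjecture stated there. Corollary 3 proves that the Kostka coefficients in superspace are polynomials with integer coefficients.

## 7. The Jack limit

Let $\alpha$ be an indeterminate. "Limit" means $q=t^\alpha$ and $t\to1$, taken in Laurent series in $1-t$ over $\mathbb Q(\alpha)$.

We use the following standard facts (see [ALM, §4] and [BDF] for the Jack operators). The polynomial $E_\eta$ tends to the nonsymmetric Jack polynomial $E_\eta^{(\alpha)}$. The Cherednik–Dunkl operator $\mathcal D_i$ acts on it by $\alpha\eta_i+1-\operatorname{row}_\eta(i)$. The operator
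$$\mathcal H=\sum_i(x_i\partial_i)^2+\frac1\alpha\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j)-\frac2\alpha\sum_{i<j}\frac{x_ix_j}{(x_i-x_j)^2}(1-s_{ij})$$
acts on it by $\sum_i\big((\eta_i^+)^2+\alpha^{-1}(N+1-2i)\eta_i^+\big)$.

On symmetric superpolynomials, the exchange $s_{ij}$ of $x_i$ and $x_j$ equals the exchange of all anticommuting variables at sites $i$ and $j$. So for $\mathcal N=2$, $\mathcal H$ is the Hamiltonian of [ALM].

For a box in a row of colour $k$, put
$$h_\alpha(s)=\alpha A_r(s)+L_k(s)+1,\qquad h'_\alpha(s)=\alpha(A_0(s)+1)+L_{k-1}(s).$$
Also put $\xi^0_\Lambda=\xi_\Lambda|_{t=1}$ and $\mathcal I=\sum_{k=1}^r(\mathcal D_1+\dots+\mathcal D_{M_k})$.

**Theorem D.** The limit $P_\Lambda^{(\alpha)}$ of $P_\Lambda$ exists and has the following properties.

1. In $N$ variables it is a joint eigenfunction of $\mathcal H$, of $\mathcal I$, and of the $r+1$ commuting families
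$$\prod_{i\le M_k}(\mathcal D_i+\alpha+v)\prod_{i>M_k}(\mathcal D_i+v)\qquad(0\le k\le r).$$
It is the unique eigenfunction of the single operator $\mathcal H+\mathcal I$ of the form $\mathsf m_\Lambda+$ lower terms.

2. The $P_\Lambda^{(\alpha)}$ form the unique unitriangular orthogonal basis for
$$\langle\!\langle\mathsf q_\Lambda,\mathsf q_\Omega\rangle\!\rangle_\alpha=\delta_{\Lambda\Omega}\,\alpha^{m+\ell(\lambda)}\xi^0_\Lambda z_\lambda,$$
and
$$\langle\!\langle P_\Lambda^{(\alpha)},P_\Lambda^{(\alpha)}\rangle\!\rangle_\alpha=\frac{\alpha^m}{\xi^0_\Lambda}\prod_{s\in B\Lambda}\frac{h'_\alpha(s)}{h_\alpha(s)}.$$

3. In $N$ variables,
$$\frac{P_\Lambda^{(\alpha)}}V(1,\dots,1)=\frac{\xi^0_\Delta}{\xi^0_\Lambda}\cdot\frac{\prod_{(i,j)\in\Lambda^{[r]}/\Delta^{[r]}}\big(N+1-i+\alpha(j-1)\big)}{\prod_{s\in B\Lambda}h_\alpha(s)}.$$

4. The element $J_\Lambda^{(\alpha)}=P_\Lambda^{(\alpha)}\prod_{s\in B\Lambda}h_\alpha(s)$ lies in $\mathbb Z[\alpha][x_1,\dots,x_m][p_1,p_2,\dots]$. Its coefficient of $\mathsf m_{(b;\mu)}$ lies in $\big(\prod_{j\ge1}n_j(\mu)!\big)\,\mathbb Z[\alpha]$.

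*Proof.* Since $T_i\to s_i$, formulas (3) and (K2) give
$$P_\Lambda^{(\alpha)}=\frac{(-1)^d}{\xi_\Lambda^0\prod_{j\ge0}n_j(\lambda)!}\sum_{w\in W\times S_{N-m}}\operatorname{sg}(w)\,wE_{\Lambda^R}^{(\alpha)},\tag{12}$$
where $\operatorname{sg}$ is trivial on $S_{N-m}$. Unitriangularity passes to the limit.

(1) The expansions of Lemma 1 also pass to the limit. So $P_\Lambda^{(\alpha)}$ is a combination of $E_\eta^{(\alpha)}$ with $\eta$ a blockwise rearrangement of $\Lambda$. It is therefore an eigenfunction of all the stated operators, as in §4.

The eigenvalue of $\mathcal H+\mathcal I$ is a Laurent polynomial in $\alpha$. Its coefficient of $\alpha^{-1}$ is $(N-1)|\Lambda|-2n(\Lambda^{[0]})$. Its coefficient of $\alpha$ is
$$\sum_{k=1}^r\sum_{i\le M_k}a_i=\frac12\sum_{k=1}^r\Big(\|\Lambda^{[k]}\|^2-\|\Lambda^{[0]}\|^2-M_k\Big),$$
where $\|\mu\|^2=\sum_i\mu_i^2$. Both $n(\mu)$ and $\|\mu\|^2$ are strictly monotone in dominance order.

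Suppose that $\Omega\le\Lambda$ has the same eigenvalue. The first coefficient forces $\Omega^{[0]}=\Lambda^{[0]}$. The second then forces $\Omega^{[k]}=\Lambda^{[k]}$ for all $k$. So an eigenfunction in $P_\Lambda^{(\alpha)}+\sum_{\Omega<\Lambda}\mathbb Q(\alpha)P_\Omega^{(\alpha)}$ equals $P_\Lambda^{(\alpha)}$.

(2) The basis $\mathsf p_\Lambda$ tends to the basis $\mathsf q_\Lambda$, and $\langle\!\langle\,,\rangle\!\rangle$ tends to $\alpha^{-m}\langle\!\langle\,,\rangle\!\rangle_\alpha$. Take the limit in Theorem A. The limiting norms are nonzero, which gives uniqueness.

(3) Take the limit in Theorem B. The products $\Pi_N(\Lambda^{[r]}/\Delta^{[r]})$ and $c_\Lambda$ both have $|\Lambda|-d$ factors.

(4) By Theorem C, $J_\Lambda=\sum f_{b\mu}x^bg_\mu$ with $f_{b\mu}\in\mathbb Z[q,t]$. We have $g_n/(1-t)\to p_n$ and $J_\Lambda/(1-t)^{|B\Lambda|}\to J_\Lambda^{(\alpha)}$. Since the $x^bp_\mu$ form a basis, each $f_{b\mu}(1-t)^{\ell(\mu)-|B\Lambda|}$ has a limit, namely the coefficient of $x^bp_\mu$ in $J_\Lambda^{(\alpha)}$.

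Expand a nonzero $f_{b\mu}$ as an integer polynomial in $1-q$ and $1-t$. Let $f_0$ be its lowest homogeneous part, of degree $l$. Then
$$f_{b\mu}=(1-t)^l\big(f_0(\alpha,1)+O(1-t)\big),\qquad 0\ne f_0(\alpha,1)\in\mathbb Z[\alpha].$$
The limit is therefore $0$ or $f_0(\alpha,1)$. This proves the first assertion.

For the second, write $p_n=x_1^n+\dots+x_m^n+p_n(x_{m+1},\dots)$. The coefficient of $\mathsf m_\mu$ in a product of power sums is divisible by $\prod_{j\ge1}n_j(\mu)!$. Indeed, the permutations of equal parts of $\mu$ act freely on the assignments of factors to variables that it counts. ∎

### The conjectures of [ALM]

Take the colours $(\phi\theta,\phi,\theta)$. Then (12) is the monic $\mathcal N=2$ Jack superpolynomial of [ALM].

**Orthogonality and norm.** Theorem D(2) proves their orthogonality claim and gives exactly their conjectured norm expression. One normalization must be corrected. Their scalar product is printed with $\alpha^{m_1+\ell(\lambda)}$ in place of $\alpha^{m+\ell(\lambda)}$. With that convention the prefactor in the norm must be $\alpha^{m_1}$ rather than $\alpha^m$, as the example $\sum_i\phi_i$, of norm $1$, shows. The discrepancy is constant on each sector, so it does not affect orthogonality.

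**Evaluation.** Let $\delta=(m_2,\dots,1)\cup(m_3,\dots,1)$ be their fermionic core. Then $\Delta^{[3]}=\delta\cup1^{m_1}$ and $\xi_\Delta^0=m_1!$. The cells of $\Delta^{[3]}/\delta$ are $(i,1)$ with $m_2+m_3<i\le m$. The product of $N+1-i$ over them is $m_1!\binom{N-m_2-m_3}{m_1}$. So Theorem D(3) reads
$$\frac{P_\Lambda^{(\alpha)}}V(1,\dots,1)=\binom{N-m_2-m_3}{m_1}^{-1}\frac{\prod_{(i,j)\in\Lambda^{[3]}/\delta}\big(N+1-i+\alpha(j-1)\big)}{\xi_\Lambda^0\prod_{s\in B\Lambda}h_\alpha(s)},$$
which is their evaluation conjecture.

**Other orderings.** The order of the colours was arbitrary. Hence the orthogonality and norm statements conjectured in [ALM, Appendix A] hold as well, with the same normalization.

### The Jack integrality conjecture

For $\mathcal N=1$, the normalizing coefficient $c_\Lambda^{\min}$ of [DLM1] equals $1/\prod_{s\in B\Lambda}h_\alpha(s)$; see [DLM2]. Theorem D(4) therefore proves [DLM1, Conjecture 33].
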